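\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
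\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Generic vector fields]{An elementary proof that generic algebraic vector fields are strongly minimal and geometrically trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12H05, 03C45, 34M15, 32M25}

\begin{document}

\begin{abstract}
Jaoui proved that a generic vector field of degree $d\geq 2$ on the affine space of dimension $n\geq 2$ is strongly minimal and geometrically trivial, and that so is a generic vector field with a pole of large order along a hyperplane section of a smooth projective variety. We give a short proof of both theorems from textbook algebra and geometry. It uses neither stability theory nor the theory of foliations. It also removes the non-resonance hypothesis from Jaoui's minimality criterion in every dimension.
\end{abstract}

\maketitle
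\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model theory of differential fields predicts that the solutions of a typical nonlinear differential equation satisfy very few algebraic relations. For autonomous equations of arbitrary order, this was confirmed by Jaoui \cite{Jao23}. The purpose of this article is to prove his theorems directly.

\subsection{The two properties}
All differential fields contain $\CC$ among their constants. We write $\td(y/L)$ for the transcendence degree of $L(y)$ over $L$. Let $\cG$ be a set of algebraic vector fields on a variety of dimension $n$. The properties in question are the following, where $L$ ranges over all differential fields and solutions are taken in differential extensions of $L$.
\begin{enumerate}
\item \emph{Strong minimality}: every solution $y$ of a member of $\cG$ has $\td(y/L)\in\{0,n\}$.
\item \emph{Geometric triviality}: let $r\geq2$ and let $y_1,\dots,y_r$ be solutions of members $v_1,\dots,v_r$ of $\cG$, not necessarily distinct. If $\td(y_i,y_j/L)=2n$ for all $i\neq j$, then $\td(y_1,\dots,y_r/L)=rn$.
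\end{enumerate}
Given (1), the only other possible values of $\td(y_i,y_j/L)$ are $0$ and $n$. These are therefore the properties (1) and (2) of \cite{Jao23}; see also Remark \ref{rem:base}.

\subsection{State of the art}
The expectation that general equations are strongly minimal goes back to Poizat \cite{Poi83}. Planar vector fields of degree at least three were treated in \cite{Jao21}, and equations with differentially generic coefficients in \cite{DF23}.

To our knowledge, the only proof for autonomous equations in arbitrary dimension is that of \cite{Jao23}. It starts from a structure theorem of Jaoui and Moosa \cite{JM25}, which reduces minimality to a question about invariant subvarieties of the projectivized cotangent bundle. That question is settled with a theorem of Pereira \cite{Per12} and a study of invariant multidistributions. The hypotheses of the resulting criterion are supplied by theorems of Coutinho--Pereira \cite{CP06} and Coutinho \cite{Cou11}. Finally, (2) is deduced from the trichotomy theorem of Hrushovski and Sokolovi\'c \cite{HS96}. None of these results is used here.

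\subsection{Statement of the main results}
A subset of a finite-dimensional complex vector space is \emph{negligible} if it lies in a countable union of proper Zariski-closed subsets. A property holds for a \emph{generic} vector if it holds outside a negligible set.

\begin{thmx}[Jaoui]\label{thmA}
Let $n,d\geq2$, and let $\Xi(n,d)$ be the space of polynomial vector fields of degree at most $d$ on $\Aff^n$. The complement of some negligible subset of $\Xi(n,d)$ satisfies (1) and (2).
\end{thmx}

\begin{thmx}[Jaoui]\label{thmB}
Let $X$ be the complement of a hyperplane section $H$ in a smooth irreducible projective complex variety of dimension $n\geq1$. Let $\Xi(X,d)$ be the space of regular vector fields on $X$ whose pole along $H$ has order at most $d$. For all sufficiently large $d$, the complement of some negligible subset of $\Xi(X,d)$ satisfies (1) and (2).
\end{thmx}

We do not need $H$ to be smooth. Both theorems rest on two criteria, which concern vector fields on a smooth irreducible variety $X$ of dimension $n$. An invariant subvariety $Z\subset X$ is called \emph{nontrivial} if it is irreducible and $0<\dim Z<n$.

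\begin{thmx}\label{thmC}
Assume that some zero of $v$ lies on no nontrivial invariant subvariety. Then the generic type of $(X,v)$ is minimal: every solution $y$ with $\td(y/\CC)=n$ has $\td(y/L)\in\{0,n\}$ for every differential field $L$.
\end{thmx}

Theorem C of \cite{Jao23} assumes in addition that the zero locus of $v$ has codimension at least two and that the given zero is non-resonant. It is observed there that non-resonance can be dropped for $n\leq3$.

\begin{thmx}\label{thmD}
Let $X$ be affine of dimension $n\geq2$, and let $\cG$ satisfy (1). Assume that each member of $\cG$ has two zeros at which its linear parts have different traces. Then $\cG$ satisfies (2).
\end{thmx}

\subsection{Methods and organization}
After the preliminaries of Section 2, the proof consists of three arguments.

\subsubsection*{Minimality (Section 3)}
A failure of minimality yields a proper invariant subvariety of positive dimension which is defined over finitely many independent generic solutions and \emph{passes through one of them}. We specialize all these solutions to the given zero along a monomial valuation. The limit is an invariant subvariety over $\CC$ through that zero. Witnessing a dependence by independent copies of a solution is the standard use of Morley sequences, and underlies the degree of nonminimality of Freitag and Moosa \cite{FM25}. Valuation rings stable under a derivation were studied by Seidenberg \cite{Sei77}.

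\subsubsection*{Triviality (Section 4)}
A minimal relation among three or more solutions gives two volume forms on one function field. The norm of their ratio has a difference of divergences as its logarithmic derivative, up to an integer factor. Since (1) forbids invariant hypersurfaces, this identity can be evaluated at zeros, and it forces the traces to agree. The comparison of invariant forms comes from Rosenlicht \cite{Ros74} and Brestovski \cite{Bre89}; see also \cite{FJMN23,DEJ25}. Excluding a relation by producing a polynomial that divides its own derivative is a method used for Painlev\'e equations by Nishioka \cite{Nis04} and Nagloo \cite{Nag15}.

\subsubsection*{Genericity (Section 5)}
If a generic vector field had an invariant subvariety of dimension $k$, then lying on such a subvariety would impose at most $n-k$ conditions on the trajectory through some fixed point. A family of quadratic systems solved by exponentials shows that it imposes more. This reproves the part of \cite{CP06,Cou11} that we need; those papers prove stronger, projective statements. The description of degenerate trajectories by rank conditions is classical, see \cite{Per01}.

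\section{Preliminaries}

\subsection{Vector fields and their solutions}
From now on, $X$ is a smooth irreducible \emph{affine} complex variety of dimension $n\geq1$, and $A=\CC[X]$. This suffices for Theorem \ref{thmC}, where we may restrict to an affine neighborhood of the zero.

A \emph{vector field} $v$ is a $\CC$-derivation of $A$. A closed subvariety is \emph{invariant} if its ideal is stable under $v$. A \emph{solution} of $v$ in a differential field $(F,\delta)$ is a point $y\in X(F)$ such that $\delta(f(y))=(vf)(y)$ for all $f\in A$. The Zariski locus over $\CC$ of a solution is invariant. Conversely, the generic point of an irreducible invariant subvariety $Z$ is a solution in $\CC(Z)$. A tuple of solutions of $v_1,\dots,v_r$ is a solution of the product field $v_1\times\dots\times v_r$ on $X^r$.

At a zero $p$, the field $v$ induces an endomorphism of $\fm_p/\fm_p^2$, whose trace we denote by $\tau(v,p)$. The zero is \emph{nondegenerate} if this endomorphism is invertible. If $u=(u_1,\dots,u_n):X\to\Aff^n$ is \'etale at $p$, the rational function
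\[
\dv_u v=\sum_{l=1}^n \frac{\partial (vu_l)}{\partial u_l}
\]
is regular at $p$, with value $\tau(v,p)$.

We recall some textbook facts; see \cite{Kol73} for differential algebra and \cite{Mum99} for dimension theory.

\begin{fact}\label{fact:diff}
\leavevmode
\begin{itemize}
\item[(i)] If an ideal $I\subset A$ is stable under $v$, the irreducible components of its zero set are invariant.
\item[(ii)] In characteristic zero, a derivation of a field $E$ extends uniquely to any algebraic extension $F$, and the constants of $F$ are algebraic over those of $E$. If $F/E$ is finite, its norm and trace satisfy $\delta(\mathrm Ng)/\mathrm Ng=\mathrm{Tr}(\delta g/g)$ for $g\in F^*$.
\item[(iii)] If $E\subset F$ are differential fields, then $E$ and the constants of $F$ are linearly disjoint over the constants of $E$.
\end{itemize}
\end{fact}

\begin{fact}\label{fact:dim}
\leavevmode
\begin{itemize}
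\item[(i)] For a dominant morphism $Y\to S$ of irreducible varieties, every component of every fiber has dimension at least $\dim Y-\dim S$. Over a dense open subset of $S$, the fibers are nonempty and equality holds.
\item[(ii)] If $C$ is an irreducible closed subset of a vector space $V$ and $S\subset V$ is an affine subspace, every component of $C\cap S$ has codimension at most $\codim_VC$ in $S$.
\item[(iii)] An irreducible complex variety is not a countable union of proper closed subsets.
\end{itemize}
\end{fact}

\begin{remark}\label{rem:base}
By Fact \ref{fact:diff}(ii), we may always take $L$ algebraically closed. The convention $\CC\subset L$ is also harmless. If $L$ only contains a field of definition $k\subset\CC$ of the equations, take $k$ and $L$ algebraically closed and pass to the fraction fields of $L\otimes_k\CC\subset L(y)\otimes_k\CC$. This preserves transcendence degrees.
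\end{remark}

\subsection{Independent copies of a solution}
Let $L$ be an algebraically closed differential field, let $y$ be a solution of $v$, and put $B=L[y]$. The tensor powers of $B$ over $L$ form an increasing chain of differential domains. In the fraction field of their union, the successive factors give solutions $y^1,y^2,\dots$ of $v$, which we call the \emph{copies of $y$ over $L$}. Each is isomorphic to $y$ over $L$, and the fields $L(y^j)$ are algebraically independent over $L$.

\begin{lemma}\label{lem:copies}
\leavevmode
\begin{itemize}
\item[(i)] For $k\geq1$, every polynomial equation over $L(y^1,\dots,y^k)$ satisfied by $y^{k+1}$ is satisfied by $y^1$.
\item[(ii)] If $\td(y/L)<n$, then $\td(y^1,\dots,y^k/\CC)<kn$ for all large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Clear denominators and apply the homomorphism of $B^{\otimes k}$-algebras $B^{\otimes(k+1)}\to B^{\otimes k}$ that sends $y^{k+1}$ to $y^1$.

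(ii) There is a relation $\sum_{i=1}^m a_if_i(y)=0$, where the $a_i\in L$ are not all zero and the $f_i\in A$ are linearly independent over $\CC$. Every copy satisfies it, so $\det(f_i(y^j))_{i,j\leq m}=0$. But $\det(f_i(x_j))$ is a nonzero function on $X^m$, because the vectors $(f_1(x),\dots,f_m(x))$, $x\in X(\CC)$, span $\CC^m$. The assertion follows for all $k\geq m$.
\end{proof}

\section{A minimality criterion based on one zero}

\subsection{A valuation centered at a zero}

\begin{lemma}\label{lem:val}
Let $w$ be a vector field with a zero $q$ on a smooth irreducible affine variety $Y$. There is a valuation ring $\cO$ of $\CC(Y)$, with maximal ideal $\fn$ and residue field $\CC$, such that $w(\cO)\subset\fn$ and every $f\in\CC[Y]$ lies in $\cO$ with residue $f(q)$.
\end{lemma}

\begin{proof}
Triangularizing the action of $w$ on $\fm_q/\fm_q^2$, choose local parameters $t_1,\dots,t_m$ at $q$ such that
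\[
wt_i\in\CC t_1+\dots+\CC t_i+\fm_q^2 .
\]
Order $\ZZ^m$ by total degree and then lexicographically. For a power series $f$ in the $t_i$, let $\nu(f)$ be the least exponent occurring in $f$; thus $\nu(t_1)>\dots>\nu(t_m)$. Taylor expansion makes $\nu$ a valuation of $\CC(Y)$. Let $\cO$ be its ring. A quotient of two series with the same least exponent is congruent modulo $\fn$ to the quotient of the corresponding coefficients. So $\cO=\CC\oplus\fn$, and $f\in\CC[Y]$ has residue $f(q)$.

By construction, $\nu(wt_i)\geq\nu(t_i)$. The Leibniz rule gives $\nu(wf)\geq\nu(f)$ for monomials, hence for power series, hence for their quotients. Therefore $w(\cO)=w(\fn)\subset\fn$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Let $p$ be the given zero. Suppose that $\td(y/\CC)=n$ and $0<\td(y/L)<n$, with $L$ algebraically closed. Let $y^1,y^2,\dots$ be the copies of $y$ over $L$. By Lemma \ref{lem:copies}(ii), there is a largest $k\geq1$ such that $\td(y^1,\dots,y^k/\CC)=kn$. Put $K=\CC(y^1,\dots,y^k)$ and $z=y^{k+1}$. Then
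\begin{equation}\label{eq:td}
0<\td(y/L)=\td\bigl(z/L(y^1,\dots,y^k)\bigr)\leq\td(z/K)<n .
\end{equation}

The differential field $K$ is the function field of $X^k$ with the derivation $v\times\dots\times v$. Let $\cO\subset K$ be given by Lemma \ref{lem:val} at the zero $(p,\dots,p)$. Consider the ideal
\[
\fp=\Bigl\{\sum a_i\otimes f_i\in\cO\otimes_\CC A\ :\ \sum a_if_i(z)=0\Bigr\}.
\]
Let $I\subset A$ be its image under reduction modulo $\fn$, and let $Z\subset X$ be the zero set of $I$. We check four properties.

\emph{The ideal $I$ is stable under $v$.} Since $z$ is a solution, $\fp$ is stable under $\delta\otimes1+1\otimes v$. This derivation reduces to $v$ because $\delta(\cO)\subset\fn$.

\emph{We have $Z\neq X$.} By \eqref{eq:td}, there is a relation $\sum a_if_i(z)=0$ with $a_i\in K^*$ and with the $f_i$ linearly independent over $\CC$. Dividing it by a coefficient of least valuation gives an element of $\fp$ with nonzero reduction.

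\emph{We have $p\in Z$.} If $\sum a_i\otimes f_i\in\fp$, then $\sum a_if_i(y^1)=0$ by Lemma \ref{lem:copies}(i). The element $f_i(y^1)$ lies in $\cO$ and has residue $f_i(p)$. Hence $\sum\overline{a_i}\,f_i(p)=0$, where $\overline{a_i}$ is the residue of $a_i$.

\emph{Every component of $Z$ has positive dimension.} Lift finitely many generators of $I$ to $\fp$. Choose a finitely generated $\CC$-algebra $R\subset\cO$ such that $R\otimes A$ contains these lifts. Since $R[z]=(R\otimes A)/(\fp\cap(R\otimes A))$, the set $Z$ is the fiber of
\[
\Spec R[z]\longrightarrow\Spec R
\]
over the closed point $\fn\cap R$. This is a dominant morphism of irreducible varieties, of relative dimension $\td(z/\Frac R)\geq\td(z/K)>0$. So Fact \ref{fact:dim}(i) applies.

By Fact \ref{fact:diff}(i), a component of $Z$ through $p$ is a nontrivial invariant subvariety. This contradicts the hypothesis. \qed

\section{A triviality criterion based on two zeros}

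\subsection{Reduction to complex coefficients}

\begin{lemma}\label{lem:reduce}
Suppose that $\cG$ satisfies (1) but not (2). Then there are $r\geq3$ and solutions $y_1,\dots,y_r$ of members $v_1,\dots,v_r$ of $\cG$ such that the field $F=\CC(y_1,\dots,y_r)$, and each subfield generated over $\CC$ by $r-1$ of the $y_i$, has transcendence degree $(r-1)n$ over $\CC$.
\end{lemma}

\begin{proof}
Let $y=(y_1,\dots,y_s)$ violate (2) over an algebraically closed field $L$. Apply Lemma \ref{lem:copies}(ii) on $X^s$. For some $k$, the $ks$ solutions $y_i^j$ with $i\leq s$ and $j\leq k$ have transcendence degree less than $ksn$ over $\CC$. Any two of them have transcendence degree $2n$ over $L$: this holds by assumption within one copy, and by independence for different copies. They have transcendence degree $2n$ over $\CC$ a fortiori. So (2) fails over $\CC$.

Take a counterexample over $\CC$ with $r$ minimal. Then $r\geq3$, and any $r-1$ of the solutions have transcendence degree $(r-1)n$. The remaining one has transcendence degree less than $n$ over them, so it is algebraic over them by (1).
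\end{proof}

In this situation, $F$ is a finite extension of $E=\CC(y_1,\dots,y_{r-1})$. We identify $E$ with $\CC(X^{r-1})$, with the derivation $w=v_1\times\dots\times v_{r-1}$.

\subsection{Proof of Theorem \ref{thmD}}
Suppose that (2) fails, and keep the notation above. Choose a zero $p_i$ of each $v_i$, in such a way that
\[
\tau(v_1,p_1)\neq\tau(v_2,p_2).
\]
This is possible because $v_1$ has two zeros with different traces. Choose $u:X\to\Aff^n$ \'etale at $p_1$ and $p_2$, by the Chinese remainder theorem. Put
\[
h_i=\dv_uv_i,\qquad \omega_i=d(u_1(y_i))\wedge\dots\wedge d(u_n(y_i))\in\Omega^n_{F/\CC}.
\]
Let $\mathcal L$ be the Lie derivative along $\delta$, that is, the derivation of the algebra of forms that extends $\delta$ and commutes with $d$. The Leibniz rule gives $\mathcal L\omega_i=h_i(y_i)\,\omega_i$.

By Lemma \ref{lem:reduce}, the product of any $r-1$ of the $\omega_i$ is a nonzero form of top degree. So there is $g\in F^*$ such that
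\[
\omega_1\wedge\omega_3\wedge\dots\wedge\omega_r=g\;\omega_2\wedge\omega_3\wedge\dots\wedge\omega_r .
\]
Applying $\mathcal L$ gives $\delta g/g=h_1(y_1)-h_2(y_2)$. This element lies in $E$, because $r\geq3$. Let $G\in E^*$ be the norm of $g$. Fact \ref{fact:diff}(ii) yields an identity of rational functions on $X^{r-1}$:
\begin{equation}\label{eq:norm}
\frac{wG}{G}=[F:E]\,\bigl(h_1(x_1)-h_2(x_2)\bigr).
\end{equation}

We claim that $G$ is a unit at $q=(p_1,\dots,p_{r-1})$. The local ring at $q$ is factorial, so we can write $G=\varepsilon\prod\pi_j^{e_j}$ with a unit $\varepsilon$, pairwise non-associate primes $\pi_j$ and nonzero integers $e_j$. By \eqref{eq:norm}, the sum $\sum e_j\,w\pi_j/\pi_j$ is regular at $q$. Hence each $\pi_j$ divides $w\pi_j$, and so defines an irreducible invariant hypersurface of $X^{r-1}$. The generic point of such a hypersurface is a tuple of solutions of $v_1,\dots,v_{r-1}$, of transcendence degree $(r-1)n-1$ over $\CC$. Adjoining these solutions one at a time and using (1), we find that this number is divisible by $n$. As $n\geq2$, no $\pi_j$ occurs, which proves the claim.

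Since $w$ vanishes at $q$, the left-hand side of \eqref{eq:norm} vanishes at $q$. The right-hand side takes the value $[F:E](\tau(v_1,p_1)-\tau(v_2,p_2))\neq0$, a contradiction. \qed

\subsection{The case of curves}
This subsection serves only for the case $n=1$ of Theorem \ref{thmB}, in which (1) is automatic. Much more is known about this case \cite{Ros74,HI03,NPT22}; we include a proof for completeness.

\begin{proposition}\label{prop:curves}
Let $n=1$, and let $\cG$ be the set of vector fields having two zeros with $\QQ$-linearly independent traces. Then $\cG$ satisfies (2).
\end{proposition}

\begin{proof}
We first show that products of members of $\cG$ have no nonconstant eigenfunctions.

\begin{claim}
Let $v_1,\dots,v_k\in\cG$ and $\mu\in\CC$. If $f\in\CC(X^k)$ satisfies $(v_1\times\dots\times v_k)f=\mu f$, then $f\in\CC$.
\end{claim}

For $k=1$ and $f\neq0$, evaluating $v_1f/f$ at a zero $p$ gives $\mu=\tau(v_1,p)\operatorname{ord}_pf$. The two zeros force $\mu=0$, so $f\in\CC$. For $k>1$, take a zero of $v_k$ with trace $\lambda\neq0$. Solving term by term, we find a formal parameter $t$ at this zero with $v_kt=\lambda t$. Expand $f=\sum f_jt^j$ with $f_j\in\CC(X^{k-1})$. Then $(v_1\times\dots\times v_{k-1})f_j=(\mu-j\lambda)f_j$, so $f_j\in\CC$ by induction. Thus $f$ depends only on the last variable, and the case $k=1$ proves the claim.

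Now suppose that (2) fails, and use the notation of subsection 4.1. By the claim and Fact \ref{fact:diff}(ii), the field of constants of $F$ is $\CC$. For $i<r$, let $D_i$ be the extension to $F$ of the derivation of $E$ given by $v_i$ on the $i$-th factor. It commutes with $\delta$ on $E$, hence on $F$.

Fix a nonconstant $u\in A$ and put $z=u(y_r)$ and $h=(\dv_uv_r)(y_r)$. The chain rule gives
\[
\delta(D_iz)=D_i(\delta z)=h\,D_iz .
\]
Moreover $D_iz\neq0$, since otherwise $D_i$ would kill the transcendence basis $(u(y_j))_{j\neq i}$ of $F$. So $c=D_1z/D_2z$ lies in $\CC^*$.

The derivation $D=D_1-cD_2$ kills $\CC(y_3,\dots,y_r)$. On $\CC(y_1,y_2)$ it restricts to $v_1\times(-cv_2)$, whose field of constants is $\CC$ by the claim. By Fact \ref{fact:diff}(iii) for $D$, these two fields are linearly disjoint over $\CC$. Hence $F$ has transcendence degree $2+(r-2)=r$, a contradiction.
\end{proof}

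\section{Generic vector fields}

\subsection{Zariski closures of trajectories}
Fix a closed embedding $X\subset\Aff^N$, the identity if $X=\Aff^n$. For a closed subset $Z\subset X$, let $H_Z(m)$ be the dimension of the space of restrictions to $Z$ of polynomials of degree at most $m$. For large $m$, this is a polynomial in $m$ of degree $\dim Z$.

Let $T(v,x)$ be the Zariski closure of the germ of analytic integral curve of $v$ at $x\in X$. By Taylor's formula, $f\in A$ vanishes on $T(v,x)$ if and only if $(v^jf)(x)=0$ for all $j\geq0$. In particular, $T(v,x)$ lies in every invariant subvariety through $x$. Also, $H_{T(v,x)}(m)$ is the rank of the matrix $((v^jf)(x))$, where $j\geq0$ and $f$ runs over the monomials of degree at most $m$.

It follows that for a finite-dimensional space $V$ of vector fields and integers $k,c\geq1$, the set
\[
\Sigma_{k,c}=\{(v,x)\in V\times X\ :\ H_{T(v,x)}(m)\leq cm^k\text{ for all }m\geq1\}
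\]
is Zariski-closed. We have $\dim T(v,x)\leq k$ if and only if $(v,x)\in\Sigma_{k,c}$ for some $c$. We write $\Sigma_{k,c}(x)\subset V$ for the fiber over $x$.

\subsection{Case of quadratic vector fields}
Put $Q=\Xi(n,2)$.

\begin{lemma}\label{lem:quad}
Let $0<k<n$, and let $C\subset Q$ be an irreducible closed subset such that $\dim T(w,0)\leq k$ for all $w\in C$. Then $\codim_QC>n-k$.
\end{lemma}

\begin{proof}
Take $V=Q$ above. By Fact \ref{fact:dim}(iii), $C$ lies in some $\Sigma_{k,c}(0)$, and we may enlarge $C$ to a component of this set. If all members of $C$ vanish at $0$, then $\codim_QC\geq n$ and we are done. So assume that some $w_0\in C$ has $w_0(0)\neq0$.

Let $s\in\CC^*$ act on $Q$ by $w(x)\mapsto w(sx)$. This replaces the integral curve $\gamma(t)$ at $0$ by $\gamma(st)/s$, so it preserves $\Sigma_{k,c}(0)$. Being connected, $\CC^*$ preserves the component $C$. Letting $s\to0$, we see that $C$ contains the constant field $w_0(0)$. After a linear change of coordinates, this field is $\partial/\partial x_1$.

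Therefore $C$ meets the affine subspace $S\subset Q$, of dimension $2(n-1)$, formed by the fields
\[
\frac{\partial}{\partial x_1}+\sum_{i=2}^nP_i'(x_1)\,(1+x_i)\,\frac{\partial}{\partial x_i},\qquad P_2,\dots,P_n\in\CC t+\CC t^2 .
\]
The integral curve of such a field at $0$ is $(t,\,e^{P_2(t)}-1,\dots,e^{P_n(t)}-1)$.

Exponentials of distinct polynomials without constant term are linearly independent over $\CC(t)$. Indeed, normalize a shortest relation as $1+\sum r_je^{R_j}=0$, with nonzero $r_j\in\CC(t)$ and nonconstant $R_j$. Differentiating gives $r_j'/r_j=-R_j'$, which is impossible because $r_j'/r_j$ vanishes at infinity.

Consequently, if $k$ of the $P_i$ are $\QQ$-linearly independent, then $t$ and their exponentials are algebraically independent, and $\dim T(w,0)>k$. So at each point of $C\cap S$, all the $P_i$ are rational linear combinations of $k-1$ of them. Thus $C\cap S$ lies in a countable union of subspaces of dimension $2(k-1)$. Fact \ref{fact:dim}(ii) and (iii) now give
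\[
\codim_QC\geq2(n-1)-2(k-1)=2(n-k)>n-k.\qedhere
\]
\end{proof}

\subsection{Rich families}

\begin{definition}
A finite-dimensional space $V$ of vector fields on $X$ is \emph{rich} if, for every $x\in X$, there are a morphism $u:X\to\Aff^n$ \'etale at $x$ and a function $g\in A$ with $g(x)\neq0$ such that
\[
\iota(w):=g\sum_{i=1}^nw_i(u)\frac{\partial}{\partial u_i}\in V\qquad\text{for all }w=\sum_{i=1}^n w_i\frac{\partial}{\partial x_i}\in Q .
\]
\end{definition}

The map $\iota:Q\to V$ is linear and injective. We may compose $u$ with any affine automorphism of $\Aff^n$, so we may assume that $u(x)=0$.

\begin{proposition}\label{prop:noinv}
A generic member of a rich space $V$ has no nontrivial invariant subvariety.
\end{proposition}

\begin{proof}
Fix $0<k<n$ and $c\geq1$. Let $x\in X$, and let $C$ be a component of $\Sigma_{k,c}(x)$. Multiplication by nonzero scalars preserves $\Sigma_{k,c}(x)$, hence preserves $C$. So $0\in C$.

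Choose $u$, $g$ and $\iota$ at $x$, with $u(x)=0$. Since $g(x)\neq0$, the map $u$ sends the integral curve of $\iota(w)$ at $x$ to that of $w$ at $0$, up to an invertible change of time. Hence $\dim T(w,0)\leq\dim T(\iota(w),x)$. So Lemma \ref{lem:quad} applies to every component of the nonempty set $\iota^{-1}(C)$. By Fact \ref{fact:dim}(ii), $\codim_VC>n-k$.

As this holds for all $x$ and $C$, we obtain
\[
\dim\Sigma_{k,c}<n+\dim V-(n-k)=\dim V+k .
\]
Outside a proper closed subset of $V$, the fibers of $\Sigma_{k,c}\to V$ therefore have dimension less than $k$. Discard these countably many closed subsets. If a remaining field $v$ had an invariant subvariety $Z$ of dimension $k$, we could choose $c$ with $H_Z(m)\leq cm^k$ for all $m\geq1$. Then $\{v\}\times Z\subset\Sigma_{k,c}$, a contradiction.
\end{proof}

It remains to find two suitable zeros.

\begin{lemma}\label{lem:zeros}
Let $V$ be a finite-dimensional space of vector fields, and let $v_0\in V$ have nondegenerate zeros $p_0,q_0$. A generic $v\in V$ has zeros $p,q$ such that every $\ZZ$-linear relation between $\tau(v,p)$ and $\tau(v,q)$ also holds between $\tau(v_0,p_0)$ and $\tau(v_0,q_0)$.
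\end{lemma}

\begin{proof}
Consider the variety of triples $(v,p,q)\in V\times X^2$ with $v(p)=0$ and $v(q)=0$. By the implicit function theorem, its projection to $V$ is a local analytic isomorphism at $(v_0,p_0,q_0)$. So its component $Y$ through this point dominates $V$ and has dimension $\dim V$. The two traces are regular functions on $Y$. Each of the countably many relations that fail at $(v_0,p_0,q_0)$ defines a proper closed subset of $Y$, whose image is not dense in $V$. A generic $v$ lies in the image of $Y$ and in none of these images.
\end{proof}

\begin{theorem}\label{thm:rich}
If $n\geq2$ and $V$ is rich, the complement of some negligible subset of $V$ satisfies (1) and (2).
\end{theorem}

\begin{proof}
Choose $u$ and $g$ at some point $p_0$, and let $q_0\neq p_0$ be close to $p_0$ in the analytic topology. Then $u$ is \'etale at $q_0$, $g(q_0)\neq0$ and $u(q_0)\neq u(p_0)$. After an affine change of coordinates, $u(p_0)=0$ and $u(q_0)=(1,0,\dots,0)$. The field
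\[
v_0=g\cdot\Bigl((n-1)\,u_1(1-u_1)\frac{\partial}{\partial u_1}+\sum_{i=2}^nu_i\frac{\partial}{\partial u_i}\Bigr)\in V
\]
has nondegenerate zeros at $p_0$ and $q_0$, with traces $2(n-1)g(p_0)\neq0$ and $0$.

Let $\cG$ be the set of $v\in V$ that have two zeros with different traces and no nontrivial invariant subvariety. Its complement is negligible by Lemma \ref{lem:zeros} and Proposition \ref{prop:noinv}. If $y$ is a solution of $v\in\cG$, its locus over $\CC$ is a point or all of $X$. In the first case $\td(y/L)=0$, and in the second case Theorem \ref{thmC} applies. So $\cG$ satisfies (1), and Theorem \ref{thmD} gives (2).
\end{proof}

\subsection{Proofs of Theorem \ref{thmA} and Theorem \ref{thmB}}
For $d\geq2$, the space $\Xi(n,d)$ is rich, with $u$ the identity and $g=1$. So Theorem \ref{thmA} is a case of Theorem \ref{thm:rich}.

In Theorem \ref{thmB}, the variety $X$ is affine. The spaces $\Xi(X,d)$ are finite-dimensional, increase with $d$, and exhaust the vector fields on $X$.

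Suppose that $n\geq2$. For each $x\in X$, choose $u$ \'etale at $x$. Then choose $g\in A$ with $g(x)\neq0$ such that $u$ is \'etale on $\{g\neq0\}$ and the fields $g\,\partial/\partial u_i$ are regular on $X$. Finitely many of the open sets $\{g\neq0\}$ cover $X$. For large $d$, the finitely many corresponding spaces $\iota(Q)$ lie in $\Xi(X,d)$. Then $\Xi(X,d)$ is rich, and Theorem \ref{thm:rich} applies.

Suppose that $n=1$. The Chinese remainder theorem gives a vector field $v_0$ having two zeros with traces $1$ and $\sqrt2$. It lies in $\Xi(X,d)$ for large $d$, and we conclude by Lemma \ref{lem:zeros} and Proposition \ref{prop:curves}. \qed

\begin{remark}
For $V=\Xi(n,d)$, the set $\cG$ in the proof of Theorem \ref{thm:rich} is stable under field automorphisms of $\CC$. The systems with $\QQ$-algebraically independent coefficients form a single orbit, which is not negligible. So they all belong to $\cG$, and the exceptional closed sets can be taken to be defined over $\QQ$, as in \cite{Jao23}. The same argument applies to Theorem \ref{thmB} over a countable field of definition.
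\end{remark}

\end{document}
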